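\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SIR}{\mathrm{SIR}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Dv}{\mathcal{D}}

\begin{document}

\title{The Shamai-Laroia Formula as a Lower Bound on the Information Rate of Intersymbol Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shamai-Laroia formula estimates the symmetric information rate (SIR) of an intersymbol interference (ISI) channel from one number, the signal-to-noise ratio (SNR) $R$ at the output of the unbiased decision feedback equalizer. Whether it always bounds the SIR from below for binary inputs has been an open question. We show that it does not. For every channel with ISI and every bounded symmetric input, the formula exceeds the information rate at low SNR. We then show that for binary inputs the failure is small, uniformly over all channels. The formula never exceeds the SIR by more than $0.01$ bit, and it is a true lower bound whenever $R$ is at least $10$ dB. As $R\to0$, its worst-case excess is exactly of order $R^3$. The positive results come from comparing the residual ISI with Gaussian noise, using a modified decoding metric for the uniform bound and a contour integral for the threshold. The same integral evaluates the mismatched bound of Jeong and Moon exactly, at a cost linear in the number of taps.
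\end{abstract}

\begin{IEEEkeywords}
Decision feedback equalizer, information rate, intersymbol interference, lower bounds, Shamai-Laroia conjecture.
\end{IEEEkeywords}

\section{Introduction}

The symmetric information rate (SIR) of a discrete-time intersymbol interference (ISI) channel is the rate achieved by independent, uniformly distributed inputs. No closed form is known for it. Simulation gives accurate estimates when the channel memory is short, and auxiliary channels give simulated bounds when it is long \cite{Arnold06}.

Most analytical bounds start from the unbiased minimum mean-squared-error decision feedback equalizer (MMSE-DFE). With ideal feedback, its output is $Y=X+S+N$, where $X$ is the current symbol, $S$ is the precursor ISI and $N$ is Gaussian. Shamai and Laroia \cite{Shamai96} proved that $\SIR\ge I(X;Y)$. They conjectured that $I(X;Y)\ge C_{SLC}(R)$, where $C_{SLC}(R)$ is the rate obtained when $S+N$ is replaced by Gaussian noise of the same variance, and $R$ is the signal-to-noise ratio (SNR) of $Y$. This is the Shamai-Laroia conjecture (SLC).

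Jeong and Moon \cite{Jeong12} proved that a mismatched mutual information $I'(X;Y)$ bounds $I(X;Y)$ from below, and they bounded $I'(X;Y)$ in turn by computable expressions. These expressions are numerically close to $C_{SLC}$ on standard channels. Their cost is exponential in the number of dominant taps, and easily computed tight bounds for long channels without dominant taps were left open.

The conjecture itself has since been studied closely. Abbe and Zheng \cite{Abbe12} refuted a strong form of it, using Hermite perturbations of a Gaussian input. Carmon and Shamai \cite{Carmon15} showed that $I(X;Y)<C_{SLC}$ at low SNR, even for binary inputs, and gave further lower bounds of tightness comparable to those of \cite{Jeong12}. They then considered the relaxed conjecture
\begin{equation}
\SIR\ge C_{SLC}(R), \label{eq:relaxed}
\end{equation}
which is the statement used in practice. They proved (\ref{eq:relaxed}) for each fixed channel above an unspecified SNR that depends on the channel, and their simulations indicated that it fails for a highly skewed input. They left open whether (\ref{eq:relaxed}) always holds for binary phase shift keying (BPSK), or for all symmetric inputs. The question is also raised in \cite{CSW15}, which notes that no symmetric counterexample was known.

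In this paper we answer that question in the negative, and we replace (\ref{eq:relaxed}) with provable bounds. For BPSK, every ISI channel satisfies
\[
\SIR\ \ge\ C_{SLC}(R)-
\begin{cases}
\min\{R^3/6 \text{ nats},\ 0.01\text{ bit}\}, & R<10,\\
0, & R\ge10.
\end{cases}
\]
The correction cannot be removed at low SNR for any channel with ISI, and the exponent $3$ cannot be improved. The bound needs no equalizer taps, and it does not depend on the channel length. We do not claim that the constants $0.01$ and $10$ are optimal.

Section \ref{sec:integral} expresses $I'(X;Y)$ as a single integral. Section \ref{sec:gap} bounds the gap between $I(X;Y)$ and $C_{SLC}$ for arbitrary interference coefficients. Section \ref{sec:isi} applies these bounds to ISI channels and disproves (\ref{eq:relaxed}). Section \ref{sec:conclusion} concludes. The longer proofs are in the appendices. Information is measured in nats unless stated otherwise.

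\section{A Provable Lower Bound as a Single Integral}\label{sec:integral}

Let $Y=X+V$ with $V=\sum_{k=1}^{L}d_{-k}X_k+N$. Here $X$ and the $X_k$ are uniform on $\{\pm1\}$, $N$ is zero-mean Gaussian, and all are independent. Let $R\triangleq1/\sigma_V^2\in(0,\infty)$. In this section and the next, the real coefficients $d_{-k}$ are arbitrary. We give the proofs for finite $L$. The case $L=\infty$ follows by replacing the tail of the sum with a Gaussian variable of the same variance and taking the limit, since this preserves $R$ and converges in all moments.

\begin{definition}
Let $T\triangleq2RV$, and let $T_G$ be a zero-mean Gaussian variable with the same variance $4R$. Let $b_k\triangleq2R|d_{-k}|$ and $f(y)\triangleq\log(1+e^{-y})$. Define
\[
F\triangleq\E f(2R+T),\qquad F_{SLC}\triangleq\E f(2R+T_G).
\]
Then $I'(X;Y)=\log2-F$ is the mismatched mutual information of \cite{Jeong12}, and $C_{SLC}(R)=\log2-F_{SLC}$.
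\end{definition}

We will need decoding metrics other than the Gaussian one. For a function $\varphi$, put
\[
\zeta(y)\triangleq\log\big(e^{-\varphi(y)}+e^{-\varphi(-y)}\big).
\]
Then $q(x|y)=e^{-\varphi(xy)-\zeta(y)}$ is a distribution on $x\in\{\pm1\}$. The standard auxiliary-channel bound $H(X|Y)\le-\E\log q(X|2RY)$ gives
\begin{equation}
I(X;Y)\ge\log2-\E\varphi(2R+T)-\sup_y\zeta(y), \label{eq:metric}
\end{equation}
because $2RXY$ has the law of $2R+T$. For $\varphi=f$ we have $\zeta=0$, and (\ref{eq:metric}) is the inequality $I(X;Y)\ge I'(X;Y)$ of \cite{Jeong12}.

\begin{proposition}\label{prop:integral}
Let $\Pi(w)\triangleq\prod_k\cosh(b_kw)\,e^{-b_k^2w^2/2}$. For any $c\in(0,1)$, with $w=c+jt$,
\begin{equation}
F=\int_0^\infty\mathrm{Re}\left\{\frac{e^{-2Rw(1-w)}}{w\sin\pi w}\,\Pi(w)\right\}dt. \label{eq:contour}
\end{equation}
The same formula with $\Pi=1$ gives $F_{SLC}$.
\end{proposition}

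\begin{IEEEproof}
Integration by parts gives $\int e^{wy}f(y)\,dy=\pi/(w\sin\pi w)$ for $0<\mathrm{Re}\,w<1$. Invert this transform and use $\E e^{-w(2R+T)}=e^{-2Rw(1-w)}\Pi(w)$. The integral converges absolutely, and conjugate symmetry reduces it to $t\ge0$.
\end{IEEEproof}

Contour integrals of this kind were used by Helstrom \cite{Helstrom86} to compute error probabilities under ISI. For $c=1/2$, the integrand is at most $2/\cosh\pi t$ in magnitude and costs $O(L)$ operations to evaluate. Every cluster bound of \cite{Jeong12} is a lower bound to $\log2-F$, so (\ref{eq:contour}) is at least as tight as all of them.

\section{Bounding the Gap to the SLC}\label{sec:gap}

\subsection{A Simple Bound}

We start with a comparison inequality due to Eaton \cite{Eaton70}, and include its short proof.

\begin{lemma}\label{lem:eaton}
If $\varphi$ has polynomial growth and a convex second derivative, then $\E\varphi(2R+T)\le\E\varphi(2R+T_G)$.
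\end{lemma}

\begin{IEEEproof}
Fix $a$ and let $u(x)=\frac12[\varphi(a+x)+\varphi(a-x)]$. The function $u''$ is even and convex, so it is nondecreasing on $[0,\infty)$. Hence $\frac{d}{ds}u(\sqrt s)=\frac12\int_0^1u''(t\sqrt s)\,dt$ is nondecreasing, and $u(\sqrt s)$ is convex in $s$. Jensen's inequality gives $u(b)\le\E u(bZ)$ for a standard Gaussian $Z$. Use this to replace the binary terms of $T$ one at a time.
\end{IEEEproof}

\begin{proposition}\label{prop:simple}
For all coefficients and all $R$,
\[
I(X;Y)\ge I'(X;Y)\ge C_{SLC}(R)-\frac{R^4}{6}\sum_kd_{-k}^4.
\]
\end{proposition}

\begin{IEEEproof}
With $\ell\triangleq f''\in(0,1/4]$ we have $f''''=\ell(1-6\ell)\ge-1/8$. So Lemma \ref{lem:eaton} applies to $f(y)+y^4/192$. Since $\E(2R+T_G)^4-\E(2R+T)^4=2\sum b_k^4$, it gives $F-F_{SLC}\le\sum b_k^4/96$.
\end{IEEEproof}

The correction is at most $R^3\max_kd_{-k}^2/6$. At fixed $R$ it therefore vanishes as the largest tap tends to zero, which is the regime left open in \cite{Jeong12}.

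\subsection{A Uniform Bound Based on a Modified Metric}

Lemma \ref{lem:eaton} does not apply to $f$ itself. However, changing the decoding metric costs only a second-order loss in Gaussian noise. We therefore use a nearby metric to which the lemma does apply:
\begin{equation}
\varphi(y)\triangleq0.0054\,(4-y)_+^3+0.00161\,(6-y)_+^3. \label{eq:phi}
\end{equation}
Its second derivative is convex. Let $h_2$ be the binary entropy function. With $p=1/(1+e^{-y})$, define
\[
\xi(y)\triangleq p\,\varphi(y)+(1-p)\,\varphi(-y)-h_2(p).
\]

\begin{lemma}\label{lem:metric}
For the metric (\ref{eq:phi}), $\zeta(y)\le0.00242$ and $\xi(y)\le0.00442$ for all real $y$.
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:metric}.
\end{IEEEproof}

\begin{proposition}\label{prop:uniform}
For all coefficients and all $R$, $I(X;Y)\ge C_{SLC}(R)-0.01$ bit.
\end{proposition}

\begin{IEEEproof}
When the noise is Gaussian, $y=2RY$ is the true log-likelihood ratio, so $\E\varphi(2R+T_G)-F_{SLC}=\E\xi(y)$. Combining this with (\ref{eq:metric}) and Lemmas \ref{lem:eaton} and \ref{lem:metric} gives $I(X;Y)\ge C_{SLC}-0.00684$. Finally, $0.00684<0.01\log2$.
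\end{IEEEproof}

\subsection{No Gap at High SNR}

\begin{proposition}\label{prop:threshold}
If $R\ge10$, then for all coefficients
\[
I(X;Y)\ge I'(X;Y)\ge C_{SLC}(R).
\]
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:threshold}.
\end{IEEEproof}

Thus the original SLC, and even its strong form with arbitrary coefficients, holds for BPSK from $10$ dB on. The proof takes the contour in (\ref{eq:contour}) through the saddle point of the Gaussian integrand, where the phase is almost constant. It then bounds the average of $|\Pi|$ by reducing to equal coefficients. This reduction is borrowed from the work of Haagerup \cite{Haagerup81} and Ball \cite{Ball86}.

\subsection{Complex Channels with Quaternary Inputs}\label{sub:qpsk}

Suppose the symbols are drawn from the quadrature phase shift keying (QPSK) alphabet $(\pm1\pm j)/\sqrt2$, the $d_{-k}$ are complex, and $N$ is circular. The two components of $X$ are independent, so
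\[
I(X;Y)\ge I(\mathrm{Re}\,X;\mathrm{Re}\,Y)+I(\mathrm{Im}\,X;\mathrm{Im}\,Y).
\]
Each term is an instance of the binary model with the same $R$ and with coefficients $\pm\mathrm{Re}\,d_{-k}$ and $\pm\mathrm{Im}\,d_{-k}$. The QPSK value of $C_{SLC}$ is twice the binary one. Hence Propositions \ref{prop:simple}--\ref{prop:threshold} hold for QPSK, with $|d_{-k}|^4$ in place of $d_{-k}^4$ and with the corrections doubled.

\section{Application to ISI Channels}\label{sec:isi}

\subsection{The ISI Channel and MMSE-DFE}

Consider the channel $\sqrt\rho\,h(D)$, where $h$ is a real polynomial with $\sum h_k^2=1$. The inputs are independent and identically distributed with zero mean and unit power, and the noise is white Gaussian with unit variance. For a nonuniform input, $\SIR$ denotes the information rate under that input. Let $r_k\triangleq\sum_ih_ih_{i+k}$, and factor
\begin{equation}
1+\rho|h(e^{j\omega})|^2=(1+R)\,|g(e^{j\omega})|^2,\qquad
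\log(1+R)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\big(1+\rho|h(e^{j\omega})|^2\big)\,d\omega, \label{eq:factor}
\end{equation}
where $g(0)=1$ and $g$ has no zeros in the closed unit disk. Write $1/g(D)=1+\sum_{k\ge1}\alpha_kD^k$.

We use the following known facts \cite{Cioffi95}, \cite{Shamai96}. The unbiased MMSE-DFE output is $Y=X+V$ with $d_{-k}=-\alpha_k/R$ and $\sigma_V^2=1/R$, and
\begin{equation}
\SIR\ge I(X;Y). \label{eq:dfe}
\end{equation}
For a general input, $C_{SLC}(R)\triangleq I(X;\sqrt RX+Z)$, where $Z$ is standard Gaussian.

\subsection{Failure of the Relaxed Conjecture}

\begin{theorem}\label{thm:fail}
Let the input be bounded. Let $p\ge3$ be the lowest order above two at which its cumulant $\kappa_p$ is nonzero. Then, for every channel,
\[
\liminf_{\rho\to0}\frac{C_{SLC}(R)-\SIR}{\rho^p}\ \ge\ \frac{\kappa_p^2}{p!}\sum_{k\ge1}r_k^p.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:fail}.
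\end{IEEEproof}

Such a $p$ exists because a bounded input is not Gaussian. If the input is symmetric, then $p$ is even. If $h$ has at least two nonzero taps, then some $r_k$ with $k\ge1$ is nonzero. So \emph{for every bounded symmetric input, (\ref{eq:relaxed}) fails at low SNR on every channel with ISI.} For an arbitrary bounded input, it fails on $h(D)=(1+D)/\sqrt2$.

For $p=4$, the right side is the coefficient that \cite{Carmon15} found for $C_{SLC}-I(X;Y)$. That expansion concerns a lower bound to the SIR. Theorem \ref{thm:fail} shows that no receiver can recover the loss.

\subsection{The Worst-Case Gap for Binary Inputs}

\begin{definition}
Let $\Delta(R)$ be the supremum of $C_{SLC}(R)-\SIR$ over all real finite-ISI channels with BPSK inputs and MMSE-DFE output SNR $R$.
\end{definition}

The memoryless channel shows that $\Delta(R)\ge0$.

\begin{theorem}\label{thm:main}
For BPSK inputs, the following hold.
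\begin{enumerate}
\item $\Delta(R)\le0.01$ bit for all $R$.
\item $\Delta(R)=0$ for $R\ge10$.
\item $\Delta(R)\le R^3/(6+6R)$ for all $R$. There is a constant $c_0>0$ such that $\Delta(R)\ge c_0R^3$ for all sufficiently small $R$.
\item For each fixed channel, as $\rho\to0$,
\[
\SIR=C_{SLC}(R)-\frac{\rho^4}{6}\sum_{k\ge1}r_k^4+o(\rho^4).
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Parts 1 and 2 follow from (\ref{eq:dfe}) and Propositions \ref{prop:uniform} and \ref{prop:threshold}. Proposition \ref{prop:simple} gives
\begin{equation}
C_{SLC}-\SIR\le\tfrac16\textstyle\sum_k\alpha_k^4. \label{eq:alpha}
\end{equation}

By (\ref{eq:factor}), the function $\sum a_kD^k\triangleq1/(\sqrt{1+R}\,g(D))$ is bounded by one in the unit disk. Parseval's identity then gives $\sum\alpha_k^2\le R$. Multiplication by this function is a contraction, and so is its compression $\big(\begin{smallmatrix}a_0&0\\a_k&a_0\end{smallmatrix}\big)$. This yields Wiener's inequality $|a_k|\le1-a_0^2$, that is, $\alpha_k^2\le R^2/(1+R)$. Together with (\ref{eq:alpha}), this proves the upper bound in part 3. The lower bound is proved in Appendix \ref{app:cubic}.

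For part 4, note that $\log g(D)=\sum_{k\ge1}\gamma_kD^k$, where the $\gamma_k$ are the Fourier coefficients of $\log(1+\rho|h|^2)$. Hence $\sum_{k\ge1}|\alpha_k+\rho r_k|=O(\rho^2)$, and (\ref{eq:alpha}) gives one direction. Theorem \ref{thm:fail} with $p=4$ and $\kappa_4=-2$ gives the other.
\end{IEEEproof}

Part 4 shows that the correction in Proposition \ref{prop:simple} is asymptotically exact for the SIR itself. On the channel $(1+D)/\sqrt2$, for example, the formula exceeds the SIR by about $\rho^4/96$. Such a difference is very hard to detect by simulation.

The results also bear on the comparison with orthogonal frequency-division multiplexing (OFDM). It is proved in \cite[Theorem 2]{CSW15} that, for QPSK, the OFDM rate is at most $C_{SLC}$ on every channel. By Section \ref{sub:qpsk}, the single-carrier rate is therefore never more than $0.02$ bit below the OFDM rate, and it is at least the OFDM rate when $R\ge10$.

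\section{Conclusion}\label{sec:conclusion}

The Shamai-Laroia formula is not a lower bound on the information rate of all ISI channels for any bounded input distribution. For BPSK, it becomes one after a correction that is at most $0.01$ bit, is of the optimal order $R^3$ at low SNR, and is zero from $10$ dB on. We have not determined the smallest SNR above which $\Delta$ vanishes. The examples in \cite{Jeong12} suggest that it is well below $10$ dB. Our uniform bounds are also limited to BPSK and QPSK.

\appendices

\section{Proof of Lemma \ref{lem:metric}}\label{app:metric}

Both functions are even, so let $y\ge0$. Put $\Lambda(y)=\varphi(-y)-\varphi(y)$. On $[0,6]$,
\[
\Lambda(y)=0.86616y+0.01402y^3-0.0054(y-4)_+^3.
\]
We first show that $\zeta''\ge-0.188$ and $\xi''\ge-0.188$ on this interval.

With $q=1/(1+e^{-\Lambda})\ge1/2$, we have
\[
\zeta''=q(1-q)\Lambda'^2-\big[q\varphi''(y)+(1-q)\varphi''(-y)\big].
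\]
For $y\le4$, the bracket is at most $\varphi''(0)=0.18756$, because $\varphi''$ is affine and decreasing on $[-4,4]$. For $4\le y\le6$, it is at most $0.02+0.44e^{-4}$.

Next, with $\ell=p(1-p)\le1/(4+y^2)$,
\[
\xi''=p\varphi''(y)+(1-p)\varphi''(-y)-\ell\big[2\Lambda'-1+(y-\Lambda)\tanh(y/2)\big].
\]
The first two terms are nonnegative. Also $\Lambda'\le0.86616+0.04206y^2$ and $y-\Lambda\le0.134y$. Hence
\[
\xi''\ge-\frac{0.733+0.152y^2}{4+y^2}\ge-0.188.
\]

On an interval of length $1/4$, each function therefore exceeds the larger of its endpoint values by at most $0.188/128<0.00147$. Table \ref{tab:values} lists the values on the grid of step $1/4$. They satisfy $\zeta\le0.00095$ and $\xi\le0.00295$, which proves the lemma on $[0,6]$.

\begin{table}[h]
\caption{Values of $10^5\zeta(y)$ and $10^5\xi(y)$, accurate to within $2$}
\label{tab:values}
\centering
\begin{tabular}{c|rrrrrrrrrrrrr}
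\hline
$4y$&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$10^5\zeta$&$-21$&$-21$&$-21$&$-18$&$-13$&$-2$&13&33&55&75&88&92&82\\
$10^5\xi$&21&35&71&117&156&176&168&133&77&15&$-40$&$-75$&$-81$\\ \hline\hline
$4y$&13&14&15&16&17&18&19&20&21&22&23&24&\\ \hline
$10^5\zeta$&59&27&$-5$&$-21$&$-8$&21&49&68&73&64&47&28&\\
$10^5\xi$&$-55$&$-3$&63&124&160&180&195&211&231&255&277&292&\\ \hline
\end{tabular}
\end{table}

For $y=6+u$ with $u\ge0$, we have $\varphi(y)=0$, so $\zeta$ is decreasing. Moreover, $h_2(p)\ge(1-p)(1+y)$, and
\[
\varphi(-y)-y-1=1.18208+1.31552u+0.21996u^2+0.00701u^3\le1.32e^u.
\]
Since $1-p\le e^{-y}$, this gives $\xi\le1.32e^{-6}<0.0033$.

\section{Proof of Proposition \ref{prop:threshold}}\label{app:threshold}

We must show that $F\le F_{SLC}$. Zero coefficients may be discarded. Let $\psi(z)\triangleq z^2/2-\log\cosh z$.

\subsection{Choice of Contour}

Take $c=\frac12+\delta$, where $\delta\in(0,\frac12)$ is the unique solution of
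\[
4R\delta=1/c-\pi\eta,\qquad\eta\triangleq\tan\pi\delta.
\]
The left side increases with $\delta$ and the right side decreases. At $\delta=0.04$, the left side is at least $1.6$, and the right side lies between $1.45$ and $1.46$. Hence $\delta<0.04$ and $4R\delta>1.45$, so
\[
v\triangleq4Rc^2\ge11.45.
\]

Write $w=c(1+j\tau)$ with $\tau\ge0$. Up to a positive constant, the factor multiplying $\Pi$ in (\ref{eq:contour}) equals $m(\tau)e^{-v\tau^2/2}e^{j\theta(\tau)}$, where
\begin{align*}
m(\tau)&=(1+\tau^2)^{-1/2}\Big(1+\frac{\sinh^2\pi c\tau}{\sin^2\pi c}\Big)^{-1/2},\\
\theta(\tau)&=[\tau-\arctan\tau]-[\eta\pi c\tau-\arctan(\eta\tanh\pi c\tau)].
\end{align*}
The first bracket lies in $[0,\tau^3/3]$. The second lies in $[0,\eta(1+\eta^2)(\pi c\tau)^3/3]$, and $\eta(1+\eta^2)(\pi c)^3<1$. Thus $|\theta|\le\tau^3/3$.

For $s\ge0$, let $J(s)=\int_0^\infty m(\tau)e^{-s\tau^2/2}d\tau$. Let $\langle\cdot\rangle_s$ denote the average under the density $m(\tau)e^{-s\tau^2/2}/J(s)$. Then $F-F_{SLC}$ is a positive multiple of
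\begin{equation}
\big\langle\mathrm{Re}(e^{j\theta}\Pi)-\cos\theta\big\rangle_v=\langle|\Pi|\rangle_v-1+\langle\mathcal E\rangle_v, \label{eq:split}
\end{equation}
where $\mathcal E\triangleq1-\cos\theta-|\Pi|+\mathrm{Re}(e^{j\theta}\Pi)$.

Put $z_k=cb_k$, so that $\sum z_k^2\le v$. Put $K=\sum z_k^4$ and $\mu=\min\{0.006K,\,0.0007\}$. We will prove that
\begin{equation}
\langle\mathcal E\rangle_v\le0.8\mu,\qquad\langle|\Pi|\rangle_v\le e^{-\mu}. \label{eq:goals}
\end{equation}
Since $1-e^{-\mu}\ge0.8\mu$, these two bounds make (\ref{eq:split}) nonpositive.

\subsection{The Phase Error}

From $|\Pi|\ge\mathrm{Re}(e^{j\theta}\Pi)$ we get $\mathcal E\le\theta^2/2$. From $|\Pi|\ge\mathrm{Re}\,\Pi$ we get
\[
\mathcal E\le\mathrm{Re}\{(1-e^{j\theta})(1-\Pi)\}\le|\theta|\,|1-\Pi|.
\]
Comparing Taylor coefficients with those of $-\log\cos$ shows that $|\psi(z)|\le(-\log\cos1-\frac12)|z|^4\le0.116|z|^4$ for complex $|z|\le1$.

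Let $Q=K(1+\tau^2)^2=\sum|b_kw|^4$. If $Q\le1$, then $|1-\Pi|\le e^{0.116Q}-1\le Q/8$. If $Q>1$, then $\mathcal E\le Q\theta^2/2$. In all cases,
\[
\mathcal E\le\frac{\tau^6}{18}\qquad\text{and}\qquad
\mathcal E\le K(1+\tau^2)^2\Big(\frac{\tau^3}{24}+\frac{\tau^6}{18}\Big).
\]
Both bounds increase with $\tau$, while $m$ decreases. Their averages are therefore at most their averages for $\tau=|Z|/\sqrt{11.45}$. By the Gaussian moment formulas, these are at most $0.00056$ and $0.0048K$. This proves the first part of (\ref{eq:goals}).

\subsection{Reduction to One Coefficient}

The identity $|\cosh z(1+j\tau)|^2=\cosh^2z-\sin^2z\tau$ gives
\[
|\Pi|\le\prod_k\exp\Big(-\psi(z_k)+\frac{z_k^2\tau^2}{2}-\frac{\sin^2z_k\tau}{2\cosh^2z_k}\Big).
\]
Apply H\"older's inequality with exponents $v/z_k^2$, whose reciprocals sum to at most one. We obtain $\langle|\Pi|\rangle_v\le\exp(-\sum_k\Gamma(z_k))$, where
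\[
\Gamma(z)\triangleq\psi(z)-\frac{z^2}{v}A(z),\qquad
A(z)\triangleq\log\left[\frac1{J(v)}\int_0^\infty m(\tau)\exp\Big(-\frac{v\sin^2z\tau}{2z^2\cosh^2z}\Big)d\tau\right].
\]
It remains to prove that, for all $z>0$,
\begin{equation}
\Gamma(z)\ge\min\{0.006z^4,\ 0.0007\}. \label{eq:Gamma}
\end{equation}

\subsection{Auxiliary Estimates}

Write $x=z^2$. Lambert's continued fraction gives $\tanh z\le z(15+x)/(15+6x)$, so $\psi'(z)\ge5z^3/(15+6x)$. This is at least $z^3(48+6.4x)/(12+3.2x)^2$, and integration yields
\begin{equation}
\psi(z)\ge\frac{x^2}{12+3.2x}. \label{eq:psi}
\end{equation}

Let $\lambda=-m'/m$. Since $c\ge1/2$,
\begin{equation}
\lambda(\tau)\ge\frac{\tau}{1+\tau^2}+\frac\pi2\tanh\frac{\pi\tau}{2}
\ge\frac{3\tau}{1+\tau^2}+\frac{4.2\tau}{9+\tau^2}\ge\frac{15\tau}{5+3\tau^2}. \label{eq:lambda}
\end{equation}
The second step uses $\frac\pi2\tanh\frac{\pi\tau}2=\sum_{k\text{ odd}}2\tau/(k^2+\tau^2)$ and $k^2+\tau^2\le k^2(9+\tau^2)/9$ for $k\ge3$. The third reduces to $21-20.4\tau^2+6.6\tau^4\ge0$.

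We draw two consequences from (\ref{eq:lambda}). First, $-[(5+3\tau^2)m]'\ge9\tau m$, so
\begin{equation}
\int_\tau^\infty s^2(-m'(s))\,ds=\tau^2m(\tau)+2\int_\tau^\infty s\,m(s)\,ds\le\Big(\frac{10}9+\frac53\tau^2\Big)m(\tau). \label{eq:tail}
\end{equation}
Second, integration by parts gives $\langle5+9\tau^2\rangle_s=\langle\tau(5+3\tau^2)(\lambda+s\tau)\rangle_s\ge(15+5s)\langle\tau^2\rangle_s$. Hence
\begin{equation}
\langle\tau^2\rangle_s\le\frac1{s+1.2}. \label{eq:moment}
\end{equation}

Finally, for every nonincreasing $u\ge0$ and every $s>0$,
\begin{equation}
\int_0^su\Big(\frac{|\sin z\tau|}{z}\Big)d\tau\le\Big(1+\frac{z^2s^2}{4}\Big)\int_0^su(\tau)\,d\tau. \label{eq:rearr}
\end{equation}
It suffices to prove this for indicators of intervals. After rescaling, the claim is that the set $\{t\in[0,a]:|\sin t|\le y\}$ has measure at most $(1+a^2/4)y$.

If $a\le\pi/2$, concavity of the sine bounds the measure by $ya/\sin a$. The function $a/\sin a$ is convex in $a^2$, so checking the endpoints gives $a/\sin a\le1+a^2/4$.

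If $a>\pi/2$, we show that the measure is at most $ay\le(1+a^2/4)y$. We may assume that $y=\sin\beta$ with $0<\beta\le\pi/2$. The fraction of $[0,a]$ occupied by the set is largest at $a=\pi+\beta$, where it equals $3\beta/(\pi+\beta)$. This is at most $\sin\beta$, because $(\pi+\beta)(\sin\beta)/\beta$ is concave on $[0,\pi/2]$ and is at least $3$ at both endpoints.

\subsection{Proof of (\ref{eq:Gamma})}

\emph{Case $z\ge1.2$.} We use $A\le\log(J(0)/J(v))$. Let $m_0(\tau)=(1+\tau^2)^{-1/2}\,\mathrm{sech}(\pi\tau/2)$. By the first inequality in (\ref{eq:lambda}), $m/m_0$ is nonincreasing. So $J(0)/J(v)$ can only increase when $m$ is replaced by $m_0$.

We have $\int_0^\infty\mathrm{sech}(\pi\tau/2)\,d\tau=1$. Also $\int_0^\infty\mathrm{sech}(\pi\tau/2)/(1+\tau^2)\,d\tau=\log2$, by the inversion formula behind (\ref{eq:contour}) at $R=0$ and $c=1/2$. The Cauchy-Schwarz inequality gives $\int_0^\infty m_0\le\sqrt{\log2}$. Since $m_0(\tau)\ge e^{-(1+\pi^2/4)\tau^2/2}$,
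\[
\frac Av\le\frac1{2v}\log\Big[\frac{2\log2}{\pi}\Big(v+1+\frac{\pi^2}4\Big)\Big]\le0.0823.
\]
The last step holds at $v=11.45$, and the middle expression decreases for larger $v$. By (\ref{eq:psi}), $\psi/x\ge0.0867$. Thus $\Gamma\ge0.0044x>0.0007$.

\emph{Case $z\le1.2$.} Let $v'=v/\cosh^2z$, so that $v'\ge3.49$. Apply (\ref{eq:rearr}) with $u(\tau)=e^{-v'\tau^2/2}$ and integrate over $s$ against $-m'(s)$. By (\ref{eq:tail}) and (\ref{eq:moment}),
\[
e^{A}\le\frac{J(v')}{J(v)}\Big[1+\frac x4\Big(\frac{10}9+\frac53\langle\tau^2\rangle_{v'}\Big)\Big]\le\frac{J(v')}{J(v)}(1+0.367x).
\]
Since $(\log J)'(s)=-\langle\tau^2\rangle_s/2$, inequality (\ref{eq:moment}) also gives
\[
\log\frac{J(v')}{J(v)}\le\frac12\log\frac{v+1.2}{v'+1.2}\le\frac{v}{v+1.2}\log\cosh z.
\]
Now substitute $\log\cosh z=x/2-\psi$, and use $v\ge11.45$ and (\ref{eq:psi}):
\[
\frac{\Gamma}{x^2}\ge\frac{1+x/12.65}{12+3.2x}-\frac1{25.3}-\frac{\log(1+0.367x)}{11.45\,x}.
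\]
On $(0,1.44]$, the first term has derivative below $-0.008$. The last term, taken with its sign, has derivative at most $0.367^2/22.9<0.006$. So the right side is decreasing. It exceeds $0.006$ at $x=0.64$ and exceeds $0.0018$ at $x=1.44$. Hence $\Gamma\ge0.006x^2$ for $x\le0.64$, and $\Gamma\ge0.0018(0.64)^2>0.0007$ for $0.64\le x\le1.44$.

This proves (\ref{eq:Gamma}), and with it the proposition.

\section{Proof of Theorem \ref{thm:fail}}\label{app:fail}

Let $\Dv(W)$ denote the relative entropy of $W$ with respect to the standard Gaussian law of the same dimension. Because that law is a rotation-invariant product measure, $\Dv(W)$ is at least the sum of $\Dv$ over the projections of $W$ onto mutually orthogonal subspaces.

\subsection{Whitening}

Let $H$ be the $n\times n$ circulant matrix of $\sqrt\rho\,h$. Circular and linear convolution share all but a bounded number of output samples, and each sample carries a bounded amount of information. So the circulant model has the same limiting information rate. Its whitened output is
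\[
W=B\mathbf X+(I+HH^T)^{-1/2}\mathbf N,\qquad B=(I+HH^T)^{-1/2}H.
\]
This vector has identity covariance, and $I(\mathbf X;W)=\frac12\log\det(I+HH^T)-\Dv(W)$. Likewise, $C_{SLC}=\frac12\log(1+R)-\Dv(W_0)$, where $W_0=\sqrt sX+\sqrt{1-s}\,Z$ and $s=R/(1+R)$. By (\ref{eq:factor}), the logarithmic terms cancel in the limit, leaving
\begin{equation}
C_{SLC}-\SIR=\lim_{n\to\infty}\frac1n\Dv(W)-\Dv(W_0). \label{eq:identity}
\end{equation}

\subsection{The Scalar Term}

Let $\He_k$ be the monic Hermite polynomials. By Mehler's formula, the density of $W_0$ relative to the standard Gaussian is $1+u$, where
\[
u=\sum_{k\ge p}s^{k/2}\,\frac{\E\He_k(X)}{k!}\,\He_k,\qquad\E\He_p(X)=\kappa_p.
\]
Cram\'er's inequality $|\He_k(x)|\le1.09\sqrt{k!}\,e^{x^2/4}$ and the boundedness of $X$ show that $s^{-p/2}u\to\kappa_p\He_p/p!$ in the Gaussian $L^2$ norm. The ratio $[(1+u)\log(1+u)-u]/u^2$ is bounded by one and tends to $1/2$ as $u\to0$. Since $s\sim R\sim\rho$,
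\begin{equation}
\Dv(W_0)=\frac{\kappa_p^2}{2\,p!}R^p(1+o(1))=\frac{\kappa_p^2}{2\,p!}\rho^p(1+o(1)). \label{eq:scalar}
\end{equation}

\subsection{The Vector Term}

Fix $M$, and split $W$ into blocks of $M$ consecutive entries. The blocks have a common law. As $n\to\infty$, it converges to the law of $\widetilde W=\sum_i\beta_iX_i+\widetilde N$, where $\widetilde N$ is Gaussian and $\widetilde W$ has identity covariance. The vectors $\beta_i\in\mathbb R^M$ are shifted windows of the Fourier coefficients of $\sqrt\rho\,h/\sqrt{1+\rho|h|^2}$. Therefore
\[
\sum_i\|\beta_i-\sqrt\rho\,\nu_i\|=O(\rho^{3/2}),\qquad\nu_i\triangleq(h_{1-i},\ldots,h_{M-i}).
\]
Superadditivity and lower semicontinuity of $\Dv$ give $\lim_n\Dv(W)/n\ge\Dv(\widetilde W)/M$.

The cumulant expansion of the characteristic function shows that, for each fixed $t\in\mathbb R^M$,
\begin{equation}
\E e^{jt^T\widetilde W}=e^{-\|t\|^2/2}\Big[1+\rho^{p/2}\frac{\kappa_p}{p!}\sum_i(jt^T\nu_i)^p+o(\rho^{p/2})\Big]. \label{eq:cf}
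\end{equation}
Let $\mathbf Z$ be standard Gaussian in $\mathbb R^M$, and define
\[
P=\frac{\kappa_p}{p!}\sum_{i:\,\nu_i\ne0}\|\nu_i\|^p\,\He_p\Big(\frac{\nu_i^T\mathbf Z}{\|\nu_i\|}\Big).
\]
Then $\E P=0$ and $\E P^2=(\kappa_p^2/p!)\sum_{i,k}(\nu_i^T\nu_k)^p$. Let $\chi$ be any finite real combination of functions $\cos(t^T\cdot)$ and $\sin(t^T\cdot)$. Equation (\ref{eq:cf}) says that
\[
\E\chi(\widetilde W)-\E\chi(\mathbf Z)=\rho^{p/2}\,\E[\chi(\mathbf Z)P]+o(\rho^{p/2}).
\]
The Donsker-Varadhan inequality, applied to the bounded function $\rho^{p/2}\chi$, gives
\[
\Dv(\widetilde W)\ge\rho^{p/2}\E\chi(\widetilde W)-\log\E e^{\rho^{p/2}\chi(\mathbf Z)}
=\rho^p\Big(\E[\chi(\mathbf Z)P]-\tfrac12\mathrm{Var}\,\chi(\mathbf Z)\Big)+o(\rho^p).
\]
Such functions $\chi$ are dense in the Gaussian $L^2$ space. Letting $\chi(\mathbf Z)\to P$ gives $\liminf_{\rho\to0}\Dv(\widetilde W)/\rho^p\ge\frac12\E P^2$.

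As $M\to\infty$,
\[
\frac1M\sum_{i,k}(\nu_i^T\nu_k)^p\to\sum_{k\in\mathbb Z}r_k^p=1+2\sum_{k\ge1}r_k^p.
\]
In (\ref{eq:identity}), the contribution of the term $1$ is cancelled by (\ref{eq:scalar}). The remaining term is the bound in the theorem.

\section{Proof of the Lower Bound in Part 3 of Theorem \ref{thm:main}}\label{app:cubic}

Take an integer $M\ge2$, a number $\epsilon\in[1/5,1/2]$, and the channel
\[
\sqrt\rho\,h(D)=\frac{\sqrt\epsilon}{M}(1+D+\cdots+D^{M-1}).
\]
Its squared frequency response is at most $\epsilon$ and has mean $\epsilon/M$. Hence
\[
\frac{\epsilon}{(1+\epsilon)M}\le\log(1+R)\le\frac\epsilon M.
\]
By continuity in $\epsilon$, every value of $\log(1+R)$ in $[1/(5M),1/(3M)]$ is attained. These intervals cover $(0,1/6]$. So every small $R$ is attained with some $M$ satisfying $1/M\ge3\log(1+R)$.

Use the notation of Appendix \ref{app:fail}, with $n$ a multiple of $M$. Let $u$ be the unit vector that equals $M^{-1/2}$ on one block of $M$ consecutive positions. Then $u^THu\ge\sqrt\epsilon/2$ and $\|B-H\|\le\epsilon^{3/2}/2$, so
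\[
u^TBu\ge\sqrt\epsilon\,(1-\epsilon)/2\ge1/6.
\]
The entries $e_i$ of $B^Tu$ satisfy $|e_i|\le1$, and their sum over the block is at least $\sqrt M/6$. By convexity, $\sum e_i^4\ge1/(1296M)$. Since $0\le\cos t\le\exp(-t^2/2-t^4/12)$ for $|t|\le1$,
\[
\E\cos(u^TW)\le e^{-1/2}\,e^{-1/(15552M)}.
\]
A standard Gaussian $Z$ has $\E\cos Z=e^{-1/2}$. Pinsker's inequality therefore gives
\[
\Dv(u^TW)\ge\tfrac12\big(\E\cos Z-\E\cos(u^TW)\big)^2\ge c_1/M^2
\]
for an absolute constant $c_1>0$. There are $n/M$ such vectors $u$ with disjoint supports, so $\Dv(W)/n\ge c_1/M^3$. By (\ref{eq:identity}) and (\ref{eq:scalar}) with $p=4$,
\[
\Delta(R)\ge27c_1\log^3(1+R)-O(R^4),
\]
which is the required bound.

\end{document}
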